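\documentclass[12pt]{amsart}

\title[Zero sets and $\overline\partial$-inequalities]{Zero sets of continuous
functions satisfying a $\overline\partial$-inequality: a short proof of the
theorem of Gong and Rosay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\cc}{{\bf C}}
\newcommand{\rr}{{\bf R}}
\newcommand{\ov}{\overline}
\newcommand{\db}{\overline\partial}
\newcommand{\dd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\sk}{\medskip\noindent}

\begin{document}
\maketitle

\centerline{\bf Introduction}

\medskip

Here is a sample of what is proved in this note.

\sk{\bf Proposition A.} {\em Let $2n<p\leq\infty$. Suppose that a continuous
function $f$ on an open set $\Omega\subset\cc^n$ satisfies $\db f=Af$ away from
its zeros, where $A$ is a $(0,1)$-form with coefficients in
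$L^p(\Omega\setminus f^{-1}(0))$. Then the zeros of $f$ form a complex analytic
set.}

\medskip

The case $p=\infty$ is due to Gong and Rosay \cite{GR}, who left the case of
finite $p$ as their Problem~A\,(2). They deduce it for $p=\infty$ from their main
theorem on zero sets, which is Theorem~A below. Our purpose is to give a short
proof of that theorem. The argument yields a more general statement,
Theorem~A$'$, which contains both Theorem~A and Proposition~A. (The second part
of \cite{GR}, on $J$-holomorphic maps, is a separate matter and is not treated
here.)

The difficulty is to show that $\db f/f$, extended by $0$, is $\db$-closed
across a zero set about which nothing is known in advance. We postpone the
equation $\db u=\db f/f$, which needs this compatibility condition, and first
solve a Poisson equation, which needs none. Subtracting the solution from
$\log|f|$ leaves a subharmonic function whose poles are the zeros of $f$. Cutoff
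functions made from it remove the zero set in one step.

\bigskip
\begin{center}
Organization of the paper
\end{center}

\sk 1) The hypotheses, the results, and earlier work

\sk 2) Preliminaries on potentials

\sk 3) Proofs of Theorems A and A$'$

\section{The hypotheses, the results, and earlier work}

Throughout, $f\colon\Omega\to\cc$ is continuous on an open set
$\Omega\subset\cc^n$, and $Z=f^{-1}(0)$. Derivatives are taken in the sense of
distributions. We write $D(a,r)$ for the open ball with center $a$ and radius
$r$, $dV$ for Lebesgue measure, and $C$ for constants that may change from line
to line.

\sk i) A hypothesis on lines.

\smallskip

Let $2<p\leq\infty$. We say that $f$ satisfies (L) if there is a constant $M$
such that, for every $j$ and every complex line $L$ parallel to the $z_j$-axis,
$$
\dd{(f|_L)}{\ov z_j}=A_Lf\quad\text{on }L\cap\Omega\setminus Z,
\qquad \|A_L\|_{L^p(L\cap\Omega\setminus Z)}\leq M. \leqno{(L)}
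$$
The equation is not required to hold at the zeros of $f$.

\sk{\bf Theorem A} (Gong--Rosay). {\em If $f$ satisfies {\rm (L)}, then $Z$ is a
complex variety. More precisely, near each point of $\Omega$ there is a function
$u$ such that $e^{-u}f$ is holomorphic, with $u\in C^{1-2/p}_{loc}$ if
$p<\infty$, and $u\in C^\alpha_{loc}$ for all $\alpha<1$ if $p=\infty$.}

\sk ii) A hypothesis on balls.

\smallskip

On any ball in $\Omega\setminus Z$, $f$ has a continuous logarithm, unique up to
an additive constant. Hence
$$
B=\sum_{j=1}^n B_j\,d\ov z_j,\qquad B_j=\dd{\log f}{\ov z_j},
$$
is a well-defined form with distribution coefficients on $\Omega\setminus Z$,
and $\db B=0$ there. Let $0<\alpha<1$. We say that $f$ satisfies (G) if the $B_j$
are measures on $\Omega\setminus Z$ whose total variations obey
$$
|B_j|\bigl(D(a,r)\cap\Omega\setminus Z\bigr)\leq Cr^{2n-1+\alpha},
\qquad a\in\cc^n,\quad 0<r\leq1. \leqno{(G)}
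$$
We then extend $B$ to $\Omega$ by giving it no mass on $Z$.

\sk{\bf Theorem A$'$.} {\em If $f$ satisfies {\rm (G)}, then near each point of
$\Omega$ there is $u\in C^\alpha_{loc}$ such that $\db u=B$ and $e^{-u}f$ is
holomorphic. In particular $Z$ is a complex variety.}

\bigskip\noindent{\bf Discussion.}

\smallskip

None of the bounds $p>2$, $p>2n$, $\alpha>0$ can be relaxed if one wants an
integrating factor.

\sk{\bf Example} (a special case of the one in \cite[Part One, \S1]{GR}). Let
$f=1/\log|z|$ on $D(0,1/2)$, with $f(0)=0$. Then $|B_j|\leq1/(|z|\,|\log|z||)$.
So $B\in L^{2n}$, (L) holds with $p=2$, and (G) holds with $\alpha=0$. Since $f$
is not $O(|z|)$ at the origin, $e^{-u}f$ is not holomorphic there for any bounded
$u$.

\medskip

The overall plan, namely to prove that $\db B=0$, solve $\db u=B$, and finish as
in Rad\'o's theorem, is that of \cite{GR}. There the identity $\db B=0$ is reached
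through a study of $Z$. The zeros of $f$ are counted on lines by the one-variable
theory. Near a simple zero $Z$ is a graph, and two distances to this graph are
compared in order to build cutoff functions. Multiple zeros are handled by a
discriminant and an induction on the multiplicity. An induction on $n$ and two
applications of an extension lemma of Demailly \cite[Lemma 6.9]{D} complete the
proof. None of these steps is needed below.

We know of no other proof of Theorem A. Its case $p=\infty$ is used by Shi
\cite{Sh}, and by Pan and Zhang \cite{PZ}, who combine it with Demailly's lemma
to obtain $\db B=0$.

The tools of our proof are classical. For $n=1$, the function $v$ of
Section~3.2 is the exponent in the similarity principle of Carleman, Bers and
Vekua \cite{V}. For general $n$ it is the Bochner--Martinelli transform of $B$.
That transform, and the integral in Lemma~\ref{pot}\,(i), also appear in
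\cite[\S3.1]{GR}, where they serve to bound $u$ once $B$ is known to be closed.
What is new here is their use to \emph{prove} that $B$ is closed. Treating zeros
as the poles of a subharmonic function goes back to Cartan's proof of Rad\'o's
theorem \cite{C}. Cutoff functions made from a function with poles are standard
in the extension theory of currents; see El Mir \cite{E} and Sibony \cite{Si}.

Since it rests on $\log f$, our method says nothing about the question for
vector-valued $f$ raised in \cite[Problem A\,(1)]{GR}.

\section{Preliminaries on potentials}

\noindent{\bf 2.1. Classical facts.}

\smallskip

Besides basic measure theory, we quote only the following.

\smallskip

a) (Weyl's lemma.) A distribution $g$ with $\Delta g=0$ is a smooth harmonic
function. As $\Delta=4\sum\partial^2/\partial z_j\partial\ov z_j$, a distribution
with $\db g=0$ is a holomorphic function.

\smallskip

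b) Let $s$ be subharmonic on a ball, that is, upper semicontinuous with values in
$[-\infty,\infty)$ and satisfying the sub-mean value inequality on all small
spheres about each point. If $s\not\equiv-\infty$, then $s\in L^1_{loc}$ and
$\Delta s$ is a locally finite positive measure \cite[Chapters 2 and 3]{HK}.

\smallskip

c) (Dolbeault's lemma.) A smooth $\db$-closed $(0,1)$-form is locally equal to
$\db g$ with $g$ smooth \cite[Theorem 2.3.3]{H}.

\sk{\bf 2.2. An estimate of Morrey type.}

\smallskip

Let $N$ be the Newtonian kernel of $\cc^n=\rr^{2n}$, normalized by
$\Delta N=\delta_0$. For every $n\geq1$, each first-order derivative $K$ of $N$
satisfies
\begin{equation}\label{ker}
|K(z)|\leq C|z|^{1-2n},\qquad |\nabla K(z)|\leq C|z|^{-2n}.
\end{equation}
The next lemma is well known; we include its proof.

\begin{lemma}\label{pot}
Let $0<\alpha<1$, and let $\lambda$ be a positive measure with compact support in
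$\cc^n$ such that $\lambda(D(a,r))\leq Cr^{2n-1+\alpha}$ for all $a$ and all
$r\leq1$. Then:

{\rm (i)} $\displaystyle\sup_{z\in\cc^n}\int|z-w|^{1-2n}\,d\lambda(w)<\infty$;

{\rm (ii)} $K*\nu\in C^\alpha(\cc^n)$ for every complex measure $\nu$ with
$|\nu|\leq\lambda$.
\end{lemma}

\begin{proof}
The total mass of $\lambda$ is finite, so the growth bound holds for all $r>0$.
Summing over the shells $2^kr\leq|w-z|<2^{k+1}r$, first for $k<0$ and then for
$k\geq0$, we get
$$
\int_{|w-z|<r}\frac{d\lambda(w)}{|z-w|^{2n-1}}\leq Cr^\alpha,\qquad
\int_{|w-z|\geq r}\frac{d\lambda(w)}{|z-w|^{2n}}\leq Cr^{\alpha-1}.
$$
The first inequality with $r=1$, together with the finiteness of $\lambda$, gives
(i). In particular $K*\nu$ is bounded.

For (ii), let $r=2|z-z'|>0$ and split $\int|K(z-w)-K(z'-w)|\,d\lambda(w)$ into
two parts. On $D(z,r)\subset D(z',2r)$ we estimate the two terms separately, and
the first inequality gives $Cr^\alpha$. Outside $D(z,r)$ the integrand is at most
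$Cr|z-w|^{-2n}$ by \eqref{ker}, and the second inequality gives $Cr^\alpha$.
\end{proof}

\section{Proofs of Theorems A and A$'$}

In 3.1 we check that the hypotheses of Theorem A and of Proposition A imply (G).
Theorem A$'$ is proved in 3.2 and 3.3. The main point is Lemma~\ref{sub}.

\sk{\bf 3.1. From lines to balls.}

\smallskip

We first record a chain rule. If $A\in L^1_{loc}(\Omega\setminus Z)$, then on
$\Omega\setminus Z$
\begin{equation}\label{chain}
\dd{f}{\ov z_j}=Af\quad\Longrightarrow\quad\dd{\log f}{\ov z_j}=A.
\end{equation}
Indeed, let a subscript $\epsilon$ denote mollification. Near a point where
$f\neq0$, we have $\log f_\epsilon\to\log f$ uniformly for a fixed branch of the
logarithm, while
$\partial(\log f_\epsilon)/\partial\ov z_j=(Af)_\epsilon/f_\epsilon\to A$ in
$L^1$.

Under the hypothesis of Proposition A we therefore have $B=A$, and H\"older's
inequality bounds the mass in (G) by $Cr^{2n-2n/p}$. So (G) holds with
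$\alpha=1-2n/p$, or with any $\alpha<1$ if $p=\infty$. Thus Proposition A follows
from Theorem A$'$.

\begin{lemma}\label{lines}
Condition {\rm (L)} implies {\rm (G)}, with $\alpha=1-2/p$ if $p<\infty$ and with
any $\alpha<1$ if $p=\infty$.
\end{lemma}

\begin{proof}
Take $j=1$, write $z=(z_1,z')$, and let $L(z')=\cc\times\{z'\}$. Put
$U=D(a,r)\cap\Omega\setminus Z$. For $\varphi\in C_c^\infty(U)$ we claim that
$$
\langle B_1,\varphi\rangle=\int_{\cc^{n-1}}
\Bigl(\int_{L(z')\cap U}A_{L(z')}\,\varphi\,dV(z_1)\Bigr)dV(z'),
$$
the outer integral being absent if $n=1$. By a partition of unity we may suppose
that $\varphi$ is supported in a ball contained in $U$. By \eqref{chain}, applied
on the line, the inner integral then equals
$-\int\log f\,(\partial\varphi/\partial\ov z_1)\,dV(z_1)$. This is continuous in
$z'$, and the claim follows from Fubini's theorem.

By H\"older's inequality the inner integral is at most
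$M(\pi r^2)^{1-1/p}\sup|\varphi|$ in modulus. It vanishes unless $|z'-a'|<r$.
Hence
$$
|\langle B_1,\varphi\rangle|\leq M(\pi r^2)^{n-1/p}\sup|\varphi|.
$$
By the Riesz representation theorem, $B_1$ is a measure on $U$ of total variation
at most $Cr^{2n-2/p}$. This is (G).
\end{proof}

Thus Theorem A also follows from Theorem A$'$. When $p=\infty$, the same $u$
serves for all $\alpha<1$, because two local solutions of $\db u=B$ differ by a
holomorphic function.

\sk{\bf 3.2. The extended form $B$ is $\db$-closed.}

\smallskip

From now on we assume (G). We work near a point of $\Omega$, which we take to be
the origin. Fix $R\leq1$ such that $D=D(0,R)$ is relatively compact in $\Omega$,
and put $D'=D(0,R/3)$. If $f\equiv0$ on $D$ we take $u=0$, so assume that
$f\not\equiv0$ on $D$.

Restrict the $B_j$ to $D\setminus Z$ and extend them by $0$ to $\cc^n$.
Lemma~\ref{pot} applies to the measure
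$$
\lambda={\bf 1}_D\,dV+\sum_j|B_j|.
$$
Define
$$
v=4\sum_j\dd{N}{z_j}*B_j,\qquad s=\log|f|-\RE v.
$$
By Lemma~\ref{pot}\,(ii), $v\in C^\alpha$. Hence $s\colon D\to[-\infty,\infty)$
is continuous, and it equals $-\infty$ exactly on $Z\cap D$. Also
\begin{equation}\label{poisson}
\Delta v=4\sum_j\dd{B_j}{z_j}.
\end{equation}

\begin{lemma}\label{sub}
The function $s$ is harmonic on $D\setminus Z$ and subharmonic on $D$, and
$$
\int_{D'\setminus Z}|\nabla s|\,d\lambda<\infty.
$$
\end{lemma}

\begin{proof}
On a ball in $D\setminus Z$, the definition of $B_j$ and \eqref{poisson} give
$\Delta\log f=\Delta v$. So $s=\RE(\log f-v)$ is harmonic there. At points of $Z$
the sub-mean value inequality is trivial. Thus $s$ is subharmonic on $D$, and
$s\not\equiv-\infty$.

Let $\mu$ be the restriction of $\Delta s$ to $D(0,2R/3)$. It is a finite
positive measure with support in $Z$. By Weyl's lemma, $s-N*\mu$ agrees almost
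everywhere on $D(0,2R/3)$ with a harmonic function, whose gradient is bounded on
$D'$. Off $Z$ both $s$ and $N*\mu$ are smooth, and $N*\mu$ may be differentiated
under the integral sign. By \eqref{ker}, at every point $z\in D'\setminus Z$,
$$
|\nabla s(z)|\leq C+C\int|z-w|^{1-2n}\,d\mu(w).
$$
Integrate with respect to $\lambda$ and exchange the order of integration:
$$
\int_{D'\setminus Z}|\nabla s|\,d\lambda\leq C\lambda(D')
+C\mu(\cc^n)\,\sup_w\int|z-w|^{1-2n}\,d\lambda(z).
$$
The right side is finite by Lemma~\ref{pot}\,(i).
\end{proof}

Choose a smooth function $\theta\colon\rr\to[0,1]$ equal to $0$ on $(-\infty,-2]$
and to $1$ on $[-1,\infty)$. For $k=1,2,\dots$ put
$$
\chi_k=\theta(s/k)\ \text{ on }D\setminus Z,\qquad
\chi_k=0\ \text{ on }D\cap Z.
$$
Each $\chi_k$ vanishes on $\{s<-2k\}$, an open neighborhood of $D\cap Z$, so it is
smooth on $D$. Moreover $\chi_k\to1$ at every point of $D\setminus Z$, and
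Lemma~\ref{sub} gives
\begin{equation}\label{cut}
\int_{D'}|\nabla\chi_k|\,d\lambda\leq\frac Ck\int_{D'\setminus Z}|\nabla s|\,
d\lambda\longrightarrow0.
\end{equation}

\begin{lemma}\label{closed}
$\db B=0$ on $D'$.
\end{lemma}

\begin{proof}
Since $B$ is closed off $Z$ and $\chi_k$ vanishes near $Z$,
$$
\db(\chi_kB)=\db\chi_k\wedge B\quad\text{on }D'.
$$
The right side tends to $0$ in mass, by \eqref{cut}. Since $B$ has no mass on
$Z$, dominated convergence gives $\chi_kB\to B$ in mass. So the left side tends
to $\db B$ in the sense of distributions.
\end{proof}

\sk{\bf 3.3. The integrating factor.}

\smallskip

Put $\beta=B-\db v=\sum\beta_j\,d\ov z_j$ on $D'$. Lemma~\ref{closed} gives
$\partial\beta_l/\partial\ov z_j=\partial\beta_j/\partial\ov z_l$, and
\eqref{poisson} gives $\sum_j\partial\beta_j/\partial z_j=0$. Therefore
$$
\Delta\beta_l=4\sum_j\frac{\partial^2\beta_l}{\partial z_j\partial\ov z_j}
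=4\,\dd{}{\ov z_l}\sum_j\dd{\beta_j}{z_j}=0.
$$
So $\beta$ is smooth and $\db$-closed. By Dolbeault's lemma, $\beta=\db g$ with
$g$ smooth on a neighborhood $W\subset D'$ of the origin. The function $u=v+g$
belongs to $C^\alpha_{loc}(W)$ and satisfies $\db u=B$.

Let $h=e^{-u}f$. It is continuous on $W$ and vanishes on $W\cap Z$. On any ball
in $W\setminus Z$ we have $\db(\log f-u)=0$, so $h=\exp(\log f-u)$ is holomorphic
there. Hence
$$
\db(\chi_kh)=h\,\db\chi_k\quad\text{on }W.
$$
Now $\chi_kh\to h$ pointwise, with $|\chi_kh|\leq|h|$. The right side tends to
$0$ in $L^1_{loc}(W)$ by \eqref{cut}, since $dV\leq\lambda$ on $D$. Thus
$\db h=0$, so $h$ is holomorphic on $W$, and $Z\cap W=h^{-1}(0)$.

This proves Theorem A$'$, and with it Theorem A and Proposition A. \qed

\end{document}
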